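\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\P{{\bf P}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\X{{\bf X}}
\def\one{{\bf 1}}
\def\vep{\varepsilon}
\newcommand{\carn}{\hfill\rule{0.25cm}{0.25cm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof of convergence to the maximal invariant measure
for a zero-range process with random rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Andjel, Ferrari, Guiol and Landim proved that the totally asymmetric
zero-range process with site-dependent rates converges to its maximal
invariant measure whenever the initial density is supercritical. We
give a short proof of this theorem. It rests on a pathwise minimum
principle for three coupled copies of the process, which is checked
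one jump at a time. The only other tools are the theorems of Jackson
and Burke for finitely many queues in series and the strong law of
large numbers. The same argument covers the critical density.
\end{abstract}

\section{Introduction}

Conservative particle systems with random rates may have no
equilibrium above a critical density. This was found by Benjamini,
Ferrari and Landim (1996), Evans (1996) and Krug and Ferrari (1996).
Andjel, Ferrari, Guiol and Landim (2000), cited below as AFGL, showed
that a totally asymmetric zero-range process started above that density
converges to its maximal invariant measure; Ferrari and Sisko (2007)
obtained the corresponding upper bound in any dimension; Bahadoran,
Mountford, Ravishankar and Saada (2017, 2020) extended the convergence
to partially asymmetric jumps, to more general rate functions and to
the critical density.

This note concerns the model of AFGL. Each site $x\in\Z$ holds a queue
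whose server works at rate $p_x$ and sends its customers to $x+1$. The
rates exceed a constant $c>0$ and come arbitrarily close to it far to
the left. For each $v\le c$ there is a product invariant measure
$\nu_{p,v}$ with mean current $v$. As $v\uparrow c$ the density of
$\nu_{p,v}$ increases to a value $\rho^*(p)$, supposed finite. The
theorem says that from any configuration with lower left density
greater than $\rho^*(p)$ the process converges to $\nu_{p,c}$.

The difficulty is to show that the process eventually dominates
$\nu_{p,v}$ for each $v<c$. For this AFGL prove a law of large numbers
for a second class particle, estimate separately the discrepancies that
start near to and far from a suitably chosen slow site, and then
transfer the conclusion from that site to the others. The proofs of
Bahadoran et al.\ go through hydrodynamic limits and local equilibrium.

We replace these steps by one deterministic inequality,
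Lemma~\ref{minimum}. Couple the process $\eta$ with two stationary
processes $\xi\le\zeta$ of currents $v<w<c$. We form a linear
combination $G$ of their height functions which, at a site where $\eta$
has fewer particles than $\xi$, cannot lie below its initial infimum.
That infimum is finite because $\eta$ is initially dense. At a fixed
site, however, $G$ tends to $-\infty$, because the slow sites keep the
current of $\eta$ from exceeding $c$. So at each site $\eta$ eventually
stays above $\xi$. The proof involves no limit theorem for second class
particles, no hydrodynamics and no convexity. Convexity enters only in
a final remark on the critical density. We do use total asymmetry and
the constant service rate, so the more general models of Bahadoran et
al.\ are not covered.

Several ideas are borrowed. The division into an upper and a lower
bound, the proof of the upper bound, and the use of slow sites and of
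two ordered stationary processes are from AFGL, who follow Ferrari
(1992) on the last point. Behind Lemma~\ref{minimum} is the fact that
the particles of $\zeta-\xi$ cannot leave a site occupied by $\xi$, an
instance of the microscopic concavity of Bal\'azs, Komj\'athy and
Sepp\"al\"ainen (2012). Tracing a site backwards in time is akin to the
comparison of exit points in last passage percolation, as in Bal\'azs,
Cator and Sepp\"al\"ainen (2006) and Cator and Pimentel (2012). What
appears to be new is the quantity $G$ and its minimum principle.

Section 2 contains the notation and the statements. In Section 3 we
prove the upper bound and compute the currents. In Section 4 we prove
the minimum principle and the main theorem. No result of AFGL is
assumed.

\section{Notation and Results}

Let $\N=\{0,1,\dots\}$ and $\X=\N^\Z$, with the product topology and
the coordinatewise order. Fix $0<c<1$ and an environment
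$p=(p_x)_{x\in\Z}$ such that
\begin{equation}\label{env}
c<p_x\le1\ \text{ for all }x\in\Z,\qquad
\liminf_{x\to-\infty}p_x=c\,.
\end{equation}
Let $N_x$, $x\in\Z$, be independent Poisson processes of rates $p_x$,
called \emph{clocks}. When $N_x$ rings, one particle moves from $x$ to
$x+1$ if $x$ is occupied. Almost surely no two clocks ring together,
and for every $t$ there are sites arbitrarily far to the left that are
\emph{silent}, that is, have no ring, during $[0,t]$. Since nothing
leaves a silent site, the evolution of a finite interval up to time $t$
is determined by finitely many rings. This defines the process
$\eta_t$, whose semigroup we denote by $S_p(t)$.

All processes below use the same clocks, and their initial
configurations are independent of the clocks. A single ring preserves
the order between two configurations, so
\begin{equation}\label{attr}
\xi_0\le\zeta_0\quad\text{implies}\quad\xi_t\le\zeta_t
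\ \text{ for all }t\,.
\end{equation}
Let $J^\eta_t(x)$ be the number of jumps from $x$ to $x+1$ made by the
process $\eta$ during $[0,t]$. Then
\begin{equation}\label{cons}
\eta_t(x)=\eta_0(x)+J^\eta_t(x-1)-J^\eta_t(x)\,.
\end{equation}

For $0<v\le c$ let $\nu_{p,v}$ be the product measure on $\X$ with
geometric marginals
\begin{equation}\label{geom}
\nu_{p,v}\{\xi:\xi(x)\ge k\}=(v/p_x)^k,\qquad k\in\N\,.
\end{equation}
If $\sigma\in\X$ is \emph{finite}, meaning that it has finitely many
particles, put
\[
F_\sigma(v)=\prod_{x\in\Z}(v/p_x)^{\sigma(x)}\,.
\]
This is a continuous nondecreasing function of $v>0$, equal to
$\nu_{p,v}\{\xi:\xi\ge\sigma\}$ for $v\le c$. The upper bound, which is
Proposition 2.2 of AFGL, can be stated as follows.

\begin{proposition}\label{upper}
Assume \eqref{env}. For every $\eta_0\in\X$ and every finite $\sigma$,
\[
\limsup_{t\to\infty}\P(\eta_t\ge\sigma)\le F_\sigma(c)\,.
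\]
\end{proposition}

Write $\underline D(\eta)$ and $\overline D(\eta)$ for the lower and
upper limits of $n^{-1}\sum_{x=-n+1}^0\eta(x)$ as $n\to\infty$. For
$v<c$ set
\begin{equation}\label{R}
R(p,v)=\limsup_{n\to\infty}\frac1n\sum_{x=-n+1}^0\frac{v}{p_x-v}\,,
\qquad \rho^*(p)=\lim_{v\uparrow c}R(p,v)=\sup_{v<c}R(p,v)\,.
\end{equation}
AFGL assume that the upper limits in \eqref{R} are limits. In that case
our $\rho^*(p)$ is theirs, and the next statement is their main result,
Theorem 2.3.

\begin{theorem}\label{main}
Assume \eqref{env} and $\rho^*(p)<\infty$. If $\eta\in\X$ and
$\underline D(\eta)>\rho^*(p)$, then
\[
\lim_{t\to\infty}\delta_\eta S_p(t)=\nu_{p,c}\quad\text{weakly.}
\]
\end{theorem}

The version for random environments, Theorem 2.4 of AFGL, follows at
once.

\begin{theorem}\label{random}
Let $m$ be a stationary ergodic law on $(c,1]^\Z$ such that
$m\{p_0<c+\vep\}>0$ for every $\vep>0$ and
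\[
\rho^*:=\lim_{v\uparrow c}\int\frac{v}{p_0-v}\,m(dp)<\infty\,.
\]
If $\underline D(\eta)>\rho^*$ for $\nu$-almost every $\eta$, then
$\nu S_p(t)\to\nu_{p,c}$ for $m$-almost every $p$.
\end{theorem}

Indeed, apply the ergodic theorem along sequences $\vep\downarrow0$ and
$v\uparrow c$. It shows that $m$-almost every $p$ satisfies \eqref{env}
and $\rho^*(p)=\rho^*$. Theorem~\ref{main} can then be integrated with
respect to $\nu$.

\section{Domination and Currents}

We start with two classical facts. By the \emph{series on $(z,x]$ with
input rate $v$} we mean the following finite system. The sites
$z+1,\dots,x$ obey their clocks, particles leaving $x$ are removed, and
particles are added at $z+1$ at the times of a Poisson process of rate
$v$, independent of those clocks and of the initial state. Suppose that
$0<v<p_y$ for all $y\in(z,x]$.
\begin{itemize}
\item[(J)] The series is an irreducible Markov chain, and the product
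of the geometric laws \eqref{geom} over $(z,x]$ is invariant for it.
Hence it converges to this product law from every initial state
(Jackson (1957)).
\item[(B)] If the series starts from this product law, the jumps out of
any given site form a Poisson process of rate $v$ (Burke (1956)).
\end{itemize}
Both can be found in Sections 2.1 and 2.2 of Kelly (1979).

\medskip
\noindent{\bf Proof of Proposition \ref{upper}.}
Let $\sigma$ vanish outside $[-L,L]$, and take $\vep>0$ so small that
$p_y>c+\vep$ on $[-L,L]$. Let $z$ be the largest site to the left of
$-L$ with $p_z\le c+\vep$; it exists by \eqref{env}. Then $p_z<p_y$ for
all $y\in(z,L]$. Run the series on $(z,L]$ from $\eta_0$, with $N_z$ as
its input. It receives a particle at every ring of $N_z$, whereas
$\eta$ receives at most one. So, as in \eqref{attr}, the series stays
above $\eta_t$ on $(z,L]$. By (J),
\[
\limsup_{t\to\infty}\P(\eta_t\ge\sigma)\le F_\sigma(p_z)
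\le F_\sigma(c+\vep)\,.
\]
Let $\vep\downarrow0$. \carn

\begin{lemma}\label{currents}
Assume \eqref{env}. Let $\eta_0\in\X$ be arbitrary and let $\xi_0$ have
law $\nu_{p,v}$, where $0<v<c$. Then $\xi_t$ has law $\nu_{p,v}$ for
all $t$, and almost surely, for every $x$,
\[
\overline D(\xi_0)=R(p,v)\,,\qquad
\lim_{t\to\infty}\frac{J^\xi_t(x)}t=v\,,\qquad
\limsup_{t\to\infty}\frac{J^\eta_t(x)}t\le c\,.
\]
\end{lemma}

\noindent{\bf Proof.}
The variables $\xi_0(x)$ are independent, with means $v/(p_x-v)$ and
variances at most $(c-v)^{-2}$. Kolmogorov's strong law gives
$\overline D(\xi_0)=R(p,v)$.

Fix $t$ and $y\le x$. For $z<y$, run the series on $(z,x]$ with input
rate $v$ from $\xi_0$. If some site of $(z,y)$ is silent during
$[0,t]$, the series and $\xi$ have the same occupation numbers and the
same jumps on $[y,x]$ up to time $t$. The probability of this tends to
$1$ as $z\to-\infty$. Hence, by (J) and (B), $\xi_t$ has law
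$\nu_{p,v}$ and $J^\xi_\cdot(x)$ is a Poisson process of rate $v$. In
particular $J^\xi_t(x)/t\to v$.

Finally, summing \eqref{cons} over $(z,x]$ gives
$J^\eta_t(x)\le N_z(t)+\sum_{y=z+1}^x\eta_0(y)$. So
$\limsup_t J^\eta_t(x)/t\le p_z$ for every $z<x$, and
$\inf_{z<x}p_z=c$. \carn

\section{Convergence}

We first deduce Theorem~\ref{main} from Lemma~\ref{lower} below. Let
$\sigma$ be finite and $0<v<c$. By that lemma, with probability tending
to $1$ we have $\eta_t\ge\xi_t$ on the support of $\sigma$, where
$\xi_t$ has law $\nu_{p,v}$. Thus
$\liminf_t\P(\eta_t\ge\sigma)\ge F_\sigma(v)$. Letting $v\uparrow c$
and using Proposition~\ref{upper}, we get
\[
\lim_{t\to\infty}\P(\eta_t\ge\sigma)=\nu_{p,c}\{\xi:\xi\ge\sigma\}
\quad\text{for every finite }\sigma\,.
\]
Since $\one\{\eta(x)=k\}=\one\{\eta(x)\ge k\}-\one\{\eta(x)\ge k+1\}$,
all finite-dimensional distributions converge, and the theorem follows.

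\begin{lemma}\label{lower}
Assume \eqref{env} and $\underline D(\eta_0)>\rho^*(p)$. Let $\xi_0$
have law $\nu_{p,v}$, where $0<v<c$. Then almost surely, for every $x$,
\[
\eta_t(x)\ge\xi_t(x)\quad\text{for all sufficiently large }t\,.
\]
\end{lemma}

The tool for proving this is a minimum principle. Take any three
coupled processes $\eta,\xi,\zeta$, a site $x$ and a number
$\lambda\ge0$. For $y\le x$ define the height differences
\begin{align*}
a_t(y)&=J^\eta_t(y)-J^\xi_t(y)+\sum_{u=y+1}^x[\eta_0(u)-\xi_0(u)]\,,\\
b_t(y)&=J^\zeta_t(y)-J^\xi_t(y)+\sum_{u=y+1}^x[\zeta_0(u)-\xi_0(u)]\,,
\end{align*}
and set
\[
G_t(y)=a_t(y-1)-\lambda\,b_t(y)\,.
\]

\begin{lemma}\label{minimum}
If $\xi_0\le\zeta_0$ and $\eta_t(x)<\xi_t(x)$, then
$G_t(x)\ge\inf_{y\le x}G_0(y)$.
\end{lemma}

\noindent{\bf Proof.}
Call a site $y\le x$ \emph{deficient} at time $s$ if
$\eta_s(y)<\xi_s(y)$. By \eqref{cons} and \eqref{attr},
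\begin{equation}\label{grad}
\begin{aligned}
a_s(y-1)-a_s(y)&=\eta_s(y)-\xi_s(y)\,,\\
b_s(y-1)-b_s(y)&=\zeta_s(y)-\xi_s(y)\ge0\,.
\end{aligned}
\end{equation}
In particular $y$ is deficient exactly when $a_s(y-1)<a_s(y)$. A ring
at a site changes $a$ and $b$ only at that site.

Suppose that a clock rings at time $s$ and that $y$ is deficient at
time $s$. We find a site $y'$, deficient at time $s-$, such that
$G_{s-}(y')\le G_s(y)$.

\smallskip
\emph{(i) The ring is at $y$.} Since $\xi_s(y)>0$, the site $y$ was
occupied in $\xi$, hence also in $\zeta$. Both processes lose a
particle at $y$, and $\eta$ loses at most one. So $y$ was already
deficient, and neither $b(y)$ nor $a(y-1)$ changes. Take $y'=y$.

\smallskip
\emph{(ii) The ring is at $y-1$ and lowers $a(y-1)$.} Then
$\eta_{s-}(y-1)=0<\xi_{s-}(y-1)$, so $y-1$ was deficient. By
\eqref{grad},
\[
a_{s-}(y-2)\le a_{s-}(y-1)-1=a_s(y-1)\,,\qquad
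b_{s-}(y-1)\ge b_{s-}(y)=b_s(y)\,.
\]
Take $y'=y-1$.

\smallskip
\emph{(iii) Any other ring.} Now $a(y)$ and $b(y)$ do not change and
$a(y-1)$ does not decrease. So $y$ was already deficient and $G(y)$
does not decrease. Take $y'=y$.

\smallskip
Choose a site $z<x$ that is silent during $[0,t]$. On $[z,x]$ the
functions $a$ and $b$ change, up to time $t$, only at the finitely many
rings of the sites in $(z,x]$. Start from the site $x$ at time $t$ and
apply the step above to these rings, from the last to the first. The
selected site stays in $(z,x]$, because it can only move to a site
whose clock rings. We end with a site $y$ such that
$G_0(y)\le G_t(x)$. \carn

\medskip
\noindent{\bf Proof of Lemma \ref{lower}.}
Choose $\lambda>1$ with $\lambda\rho^*(p)<\underline D(\eta_0)$, and
then $w\in(v,c)$ so close to $c$ that
\begin{equation}\label{choice}
\lambda(w-v)>c-v\,.
\end{equation}
The geometric laws \eqref{geom} increase stochastically with the
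parameter. We may therefore couple $\xi_0$, site by site, with a
configuration $\zeta_0\ge\xi_0$ of law $\nu_{p,w}$. Fix $x$. What
follows holds almost surely, by Lemma~\ref{currents} applied to $\eta$,
$\xi$ and $\zeta$.

At time $0$, since $\zeta_0(y)\ge\xi_0(y)$ and $\lambda>1$,
\begin{equation}\label{initial}
G_0(y)\ge\sum_{u=y}^x
\bigl[\eta_0(u)+(\lambda-1)\xi_0(u)-\lambda\zeta_0(u)\bigr]
\ge\sum_{u=y}^x\bigl[\eta_0(u)-\lambda\zeta_0(u)\bigr]\,.
\end{equation}
The last sum tends to $+\infty$ as $y\to-\infty$, because
$\lambda\overline D(\zeta_0)\le\lambda\rho^*(p)<\underline D(\eta_0)$.
Hence $\inf_{y\le x}G_0(y)>-\infty$.

At the site $x$,
\[
G_t(x)=\eta_0(x)-\xi_0(x)+J^\eta_t(x-1)-J^\xi_t(x-1)
-\lambda\bigl[J^\zeta_t(x)-J^\xi_t(x)\bigr]\,,
\]
so by \eqref{choice}
\[
\limsup_{t\to\infty}\frac{G_t(x)}t\le(c-v)-\lambda(w-v)<0\,.
\]
Thus $G_t(x)<\inf_{y\le x}G_0(y)$ for all large $t$, and for those $t$
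Lemma~\ref{minimum} gives $\eta_t(x)\ge\xi_t(x)$. \carn

\medskip
This completes the proof of Theorem~\ref{main}.

\medskip
\noindent{\bf Remark.}
Suppose that the upper limits in \eqref{R} are limits and that
$\rho^*(p)<\infty$. Then Lemma~\ref{lower} and Theorem~\ref{main} also
hold when $\underline D(\eta_0)=\rho^*(p)$. Only the choice of
$\lambda$ and $w$ changes.

Write $R(v)=R(p,v)$ for $v<c$ and $R(c)=\rho^*(p)$. Each function
$v\mapsto v/(p_x-v)$ has second derivative at least $2$ on $[0,c)$, so
$R(v)-v^2$ is convex on $[0,c]$. Hence $R$ is strictly convex, and it
is continuous on $(0,c)$. The inequality $2R(w)<R(v)+\rho^*(p)$
therefore holds for $w=(v+c)/2$ and for some slightly larger $w<c$.
Take this larger $w$ and $\lambda=2$, so that \eqref{choice} holds. By
the strong law, $\xi_0$ and $\zeta_0$ now have left densities $R(v)$
and $R(w)$. The first sum in \eqref{initial}, divided by $|y|$, thus
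has lower limit $\rho^*(p)+R(v)-2R(w)>0$, and again
$\inf_{y\le x}G_0(y)>-\infty$. The rest of the proof is unchanged.

AFGL left this case open. Bahadoran et al.\ (2017) settled it under
further conditions on the spacing of the slow sites and on the
environment to the right of the origin, which for the present model are
thus unnecessary.

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}
\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}

\item Andjel, E.D., Ferrari, P.A., Guiol, H. and Landim, C. (2000).
Convergence to the maximal invariant measure for a zero-range process
with random rates. \emph{Stochastic Process. Appl.} {\bf 90}, 67--81.

\item Bahadoran, C., Mountford, T., Ravishankar, K. and Saada, E.
(2017). Supercritical behavior of asymmetric zero-range process with
sitewise disorder. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}
{\bf 53}, 766--801.

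\item Bahadoran, C., Mountford, T., Ravishankar, K. and Saada, E.
(2020). Quenched convergence and strong local equilibrium for
asymmetric zero-range process with site disorder. \emph{Probab. Theory
Related Fields} {\bf 176}, 149--202.

\item Bal\'azs, M., Cator, E. and Sepp\"al\"ainen, T. (2006). Cube root
fluctuations for the corner growth model associated to the exclusion
process. \emph{Electron. J. Probab.} {\bf 11}, 1094--1132.

\item Bal\'azs, M., Komj\'athy, J. and Sepp\"al\"ainen, T. (2012).
Microscopic concavity and fluctuation bounds in a class of deposition
processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 48},
151--187.

\item Benjamini, I., Ferrari, P.A. and Landim, C. (1996). Asymmetric
conservative processes with random rates. \emph{Stochastic Process.
Appl.} {\bf 61}, 181--204.

\item Burke, P.J. (1956). The output of a queuing system. \emph{Oper.
Res.} {\bf 4}, 699--704.

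\item Cator, E. and Pimentel, L.P.R. (2012). Busemann functions and
equilibrium measures in last passage percolation models. \emph{Probab.
Theory Related Fields} {\bf 154}, 89--125.

\item Evans, M.R. (1996). Bose--Einstein condensation in disordered
exclusion models and relation to traffic flow. \emph{Europhys. Lett.}
{\bf 36}, 13--18.

\item Ferrari, P.A. (1992). Shocks in the Burgers equation and the
asymmetric simple exclusion process. In \emph{Statistical Physics,
Automata Networks and Dynamical Systems}, 25--64. Kluwer.

\item Ferrari, P.A. and Sisko, V.V. (2007). Escape of mass in
zero-range processes with random rates. \emph{IMS Lecture Notes Monogr.
Ser.} {\bf 55}, 108--120.

\item Jackson, J.R. (1957). Networks of waiting lines. \emph{Oper.
Res.} {\bf 5}, 518--521.

\item Kelly, F.P. (1979). \emph{Reversibility and Stochastic Networks}.
Wiley.

\item Krug, J. and Ferrari, P.A. (1996). Phase transitions in driven
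diffusive systems with random rates. \emph{J. Phys. A} {\bf 29},
L465--L471.

\end{list}

\end{document}
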